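\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{Ex}{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bone}{{\boldsymbol 1}}
\newcommand{\vn}{\vec{\boldsymbol n}}
\newcommand{\vN}{\vec{\boldsymbol N}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[The multidimensional dual Bianchi lattice]
{Normal dual congruences, bendings, and the multidimensional
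dual Bianchi lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $N$-dimensional quadrilateral lattices of hyperplanes in
$\EE^M$, $M>N\geq2$, have a conjugate normal dual congruence, and we describe
all such congruences. A criterion was known only for Koenigs lattices with
$N=2$. We show that the congruences exist exactly when the lattice can be bent,
with rigid facets and unchanged dihedral angles, in a pseudo-Euclidean space of
the least possible dimension $M+2N-2$, and that they are null sections of the
bent lattices. The bendings are classified by a linear system. For $N=2$ there
is no bending, one bending, or a one-parameter family, and the last case
consists of the dual Bianchi lattices, whose Koenigs property thus becomes a
conclusion. For every $N$ we obtain a discrete Bianchi system with a linear
problem and a Darboux-type transformation.
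\end{abstract}
\maketitle

\section{Introduction}
The system
\[
\frac{\partial^2\vN}{\partial u\,\partial v}=f\vN,\qquad
\vN\cdot\vN=U(u)+V(v)
\]
for a vector $\vN\in\RR^M$ goes back to Bianchi's memoir on deformable
hypersurfaces \cite{Bianchi}. For $M=3$ it has three classical meanings (see
\cite{Eisenhart,DNS}). It describes\\
(i) conjugate nets which stay conjugate during a continuous bending;\\
(ii) conjugate nets which have equal tangential invariants and a harmonic
normal congruence;\\
(iii) a class of hyperbolic surfaces in asymptotic coordinates.\\
In higher dimensions (i) belongs to the theory of Sbrana \cite{Sbrana} and
Cartan \cite{Cartan}, see also \cite{DFT}. A hypersurface of rank two which is
neither ruled nor surface-like has, locally, no isometric deformation, exactly
one, or a one-parameter family of them. Guajardo \cite{Guajardo} extended this
theory to hypersurfaces of higher rank.

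On the lattice these meanings have been treated separately. A discrete Bianchi
system was derived from (iii) in \cite{NDS,DNS-I}, and Schief \cite{Schief} had
met the same equation in the theory of isothermic lattices. Schief, Bobenko and
Hoffmann \cite{SBH} related a discrete Bianchi equation to (i) through
\emph{second order infinitesimal} deformations of quadrilateral surfaces in
$\EE^3$; for finite deformations in $\EE^3$ see also \cite{Izmestiev}. The
meaning (ii) was discretized by Doliwa, Nieszporski and Santini \cite{DNS} for
$M=3$, and by Doliwa \cite{Dol} for all $M$. The main theorem of \cite{Dol}
concerns dual Koenigs lattices, the two-parameter lattices of hyperplanes whose
homogeneous coordinates can be scaled to satisfy
\begin{equation}\label{eq:Koenigs}
\bx_{(12)}+\bx=F_{(1)}\bx_{(1)}+F_{(2)}\bx_{(2)}.
\end{equation}
It says that such a lattice has a conjugate normal dual congruence if and only
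if its normal vectors $\vn$ obey
\begin{equation}\label{eq:constraint}
\Delta_1\Delta_2(F\,\vn\cdot\vn)=0 .
\end{equation}
These are the dual Bianchi lattices. As far as we know, no more general
criterion has been found since.

Our aim is to remove both the Koenigs hypothesis and the restriction to two
parameters, and to join (i) with (ii) on one and the same lattice. We prove that
an arbitrary non-degenerate dual quadrilateral lattice on $\ZZ^N$ has a
conjugate normal dual congruence if and only if
\begin{equation}\label{eq:criterion}
\vn\cdot\vn=\sum_{i=1}^N U_i(m_i)\,H_iH_{-i}
\end{equation}
for some nowhere vanishing functions $U_i$ of one variable, where $H_{\pm i}$
are the Lam\'e coefficients. The decompositions \eqref{eq:criterion} correspond
bijectively to the genuine bendings of the lattice, which keep all facets and
dihedral angles, in the space of signature $(M+N-1,N-1)$. All the congruences
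are null sections of these bendings. For $N=2$ this gives a discrete form of the
Sbrana--Cartan alternative, and the theorem of \cite{Dol} is one of its three
cases. In particular, the dual Bianchi lattices are characterized by a
\emph{finite} flexion, which takes place in Minkowski space of dimension $M+2$.

Two ideas are borrowed from the smooth theory. Our linear system for the terms
of \eqref{eq:criterion} is modelled on Sbrana's system and on the Sbrana bundle
of \cite{Guajardo}. Cutting normal congruences out by isotropic planes attached
to an isometric surface is a classical construction from the theory of rolling
\cite{Darboux}. The proofs do not use the smooth results.

Section~\ref{sec:weights} introduces the weights of a dual quadrilateral
lattice, and Section~\ref{sec:linear} attaches a linear problem to them. With
its help we classify bendings in Section~\ref{sec:bendings} and normal dual
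congruences in Section~\ref{sec:normal}. Section~\ref{sec:Bianchi} contains the
main results, Theorems~\ref{th:main} and~\ref{th:two}, followed by the flexion
and the Darboux-type transformation of the Bianchi lattices.

\section{Dual quadrilateral lattices and their weights}\label{sec:weights}
Throughout $M>N\geq2$. We regard homogeneous coordinates of a hyperplane of
$\EE^M$ as an affine function vanishing on it. Let $V$ be the
$(M+1)$-dimensional space of affine functions on $\EE^M$, and let
$\langle\bw,\bw'\rangle$ be the scalar product of the gradients of
$\bw,\bw'\in V$. The kernel of this form is spanned by the constant function
$\bone$.

The indices $i,j,k,l$ run over $1,\dots,N$. The \emph{directions} $a,b,c$ run
over $\pm1,\dots,\pm N$, and $a,b$ are called \emph{transversal} if
$|a|\neq|b|$. For a function on $\ZZ^N$ we write
$f_{(\pm i)}(m)=f(m\pm e_i)$ and $\Delta_if=f_{(i)}-f$.

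\begin{Def}[cf.~\cite{DS}]
Let $x^*$ be a map from $\ZZ^N$ to the hyperplanes of $\EE^M$, with homogeneous
coordinates $\bx:\ZZ^N\to V$. It is a (non-degenerate) \emph{dual quadrilateral
lattice} if at every vertex:\\
(L1) for transversal $a,b$ the vectors $\bx,\bx_{(a)},\bx_{(b)}$ are
independent, and $\bx_{(ab)}$ lies in their span;\\
(L2) for pairwise transversal $a,b,c$ the vectors
$\bx,\bx_{(a)},\bx_{(b)},\bx_{(c)}$ are independent.
\end{Def}
For $N=2$ condition (L2) is void and these are the lattices of \cite{Dol}. We
denote by $\vn$ the gradient of $\bx$, and put $R=\vn\cdot\vn>0$.

By (L1) any three vectors at the corners of an elementary square are
independent. Hence for transversal $a,b$ there is a unique number
$\kappa_{ab}\neq0$ with
\begin{equation}\label{eq:kappa}
\bx_{(b)}-\kappa_{ab}\bx\in\spn(\bx_{(a)},\bx_{(ab)}),
\end{equation}
and $(\kappa_{a,-b})_{(b)}=1/\kappa_{ab}$.

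\begin{Lem}\label{lem:cube}
For pairwise transversal $a,b,c$ the vector $\bx$ does not belong to
$S=\spn(\bx_{(a)},\bx_{(ab)},\bx_{(ac)},\bx_{(abc)})$. There exist nowhere
vanishing functions $H_a$ such that $H_{a(b)}=\kappa_{ab}H_a$ for all
transversal $a,b$.
\end{Lem}
\begin{proof}
Modulo the three-dimensional space $S$ we have $\bx_{(b)}\equiv\kappa_{ab}\bx$
and $\bx_{(c)}\equiv\kappa_{ac}\bx$, so $\bx\in S$ would contradict (L2).
Reducing $\bx_{(bc)}$ modulo $S$ in two ways now gives
$\kappa_{ab}(\kappa_{ac})_{(b)}=\kappa_{ac}(\kappa_{ab})_{(c)}$. This is the
compatibility condition for $H_a$.
\end{proof}
In the affine gauge the $2N$ functions $H_a$ are the forward and backward Lam\'e
coefficients of \cite{DS}.

\begin{Def}
A \emph{system of weights} of $x^*$ is a solution
$\alpha=(\alpha_1,\dots,\alpha_N)$ of the linear equations
\begin{align}
\alpha_{i(b)}&=\kappa_{ib}\,\kappa_{-i,b}\,\alpha_i,\qquad |b|\neq i,
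\label{eq:w1}\\
\alpha_1+\dots+\alpha_N&=R,\label{eq:w2}
\end{align}
in which no $\alpha_i$ vanishes anywhere. We put $\alpha_{-i}=\alpha_i$.
\end{Def}
The general solution of \eqref{eq:w1} is $\alpha_i=U_i(m_i)H_iH_{-i}$, so
systems of weights are the same as decompositions \eqref{eq:criterion}. A change
of gauge $\bx\mapsto\rho\bx$ multiplies the weights by $\rho^2$. By the
\emph{homogeneous system} we mean \eqref{eq:w1}--\eqref{eq:w2} with $0$ in place
of $R$.

\begin{Prop}\label{prop:affine}
A solution of \eqref{eq:w1}--\eqref{eq:w2}, or of the homogeneous system, is
determined by its value at one vertex. If systems of weights exist, they form
the complement of at most countably many hyperplanes in an affine space of
dimension $d\leq N-1$.
\end{Prop}
\begin{proof}
Given $\alpha$ at a vertex, \eqref{eq:w1} gives $N-1$ components of
$\alpha_{(b)}$ and \eqref{eq:w2} gives the last one. The initial value is itself
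subject to \eqref{eq:w2}. Each $\alpha_i(m)$ is an affine function on the space
of solutions, and it is not identically zero if a system of weights exists.
\end{proof}

\section{The linear problem}\label{sec:linear}
Consider a function $\by$ from the edges of $\ZZ^N$ to $V$. At a given vertex we
denote by $\by_a$ its value on the edge leaving in the direction $a$, so that
$(\by_{-a})_{(a)}=\by_a$.
\begin{Def}
The function $\by$ is an \emph{edge field} of $x^*$ if at every vertex, for all
$a,b$,
\[
\by_a-\by_b=t_{ab}\,\bx,\qquad t_{ab}\in\RR .
\]
\end{Def}
Thus the $2N$ affine functions $\by_a$ agree on the hyperplane $x^*$. In the
transformation theory of \cite{TQL,Dol} such $\by_a$ occur as coordinates of the
focal lattices of a conjugate congruence.

\begin{Lem}\label{lem:square}
For an edge field, even one defined only on the square spanned by transversal
directions $a,b$,
\begin{equation}\label{eq:t}
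(t_{a,-b})_{(b)}=t_{ab}/\kappa_{ab}.
\end{equation}
Any $\by_a,\by_b\in V$ with $\by_a-\by_b\in\RR\bx$ extend to an edge field on
this square.
\end{Lem}
\begin{proof}
Going along the edge $b$ we find
$\by_{a(b)}-\by_a=(t_{a,-b})_{(b)}\bx_{(b)}-t_{ab}\bx$. Going along the opposite
edge we see that the same difference lies in $\spn(\bx_{(a)},\bx_{(ab)})$. Now
\eqref{eq:kappa} gives \eqref{eq:t}. For the extension write
$\by_a-\by_b=\mu\bx_{(a)}+\nu\bx_{(b)}+\sigma\bx_{(ab)}$, and put
$\by_{b(a)}=\by_a-\mu\bx_{(a)}$, $\by_{a(b)}=\by_b+\nu\bx_{(b)}$.
\end{proof}

Fix a system of weights $\alpha$. A collection $(\by_a)$ at one vertex, with all
differences in $\RR\bx$, can be written uniquely as
\begin{equation}\label{eq:ws}
\by_a=\bw+s_a\bx,\qquad\langle\bw,\bx\rangle=0,
\end{equation}
and then $t_{ab}=s_a-s_b$. We call it \emph{balanced} if $\sum_a\alpha_as_a=0$.
On the vector space $W(m)$ of balanced collections at the vertex $m$ define the
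quadratic form
\[
I=\langle\bw,\bw\rangle-\sum_i\alpha_is_is_{-i}.
\]
By \eqref{eq:w2} and the balance condition, for every $s\in\RR$
\begin{equation}\label{eq:Is}
I=\langle\bw+s\bx,\bw+s\bx\rangle-\sum_i\alpha_i(s-s_i)(s-s_{-i}).
\end{equation}

\begin{Prop}\label{prop:linear}
Let $\cW_\alpha$ be the space of edge fields which are balanced at every vertex.
\\
(i) For any vertex and any direction $b$, the vector $\by_b\in V$ and the
$2N-2$ numbers $t_{ab}$, $|a|\neq|b|$, are linear coordinates on $\cW_\alpha$.\\
(ii) The form $I$ on $\cW_\alpha$ does not depend on the vertex, and
\begin{equation}\label{eq:I}
I=\langle\by_b,\by_b\rangle-\sum_{i\neq|b|}\alpha_i\,t_{ib}\,t_{-i,b}.
\end{equation}
Its kernel is spanned by the constant field $\bone$, and its signature is
$(M+N-1,N-1)$.
\end{Prop}
\begin{proof}
By \eqref{eq:w2} the balance condition can be written as
$2\langle\by_b,\bx\rangle+\sum_a\alpha_at_{ab}=0$. Since $\alpha_b\neq0$, it
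determines $t_{-b,b}$. Hence the quantities in (i) are coordinates on $W(m)$.
Formula \eqref{eq:I} on $W(m)$ is \eqref{eq:Is} with $s=s_b$.

Define an isomorphism $T_b$ of $W(m)$ onto the space at the neighbouring vertex
in the direction $b$ by $(\by_{-b})_{(b)}=\by_b$ and by \eqref{eq:t}. Its inverse
is $T_{-b}$, and it preserves $I$ because of \eqref{eq:w1} and \eqref{eq:I}. By
Lemma~\ref{lem:square} the elements of $\cW_\alpha$ are exactly the sections
parallel with respect to the maps $T_b$. It remains to show that the transport
$T:W(m)\to W(m)$ around the square spanned by $i,j$ is the identity.

Take a collection in $W(m)$ and extend $\by_i,\by_j$ to an edge field on the
square. By \eqref{eq:t} each of the four steps of the transport reproduces this
field. So $T$ preserves $\by_i$ and $\by_j$.

Let $a$ be transversal to both $i$ and $j$. A step in a direction
$b\in\{\pm i,\pm j\}$ changes $\by_a$ by
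\[
\by_{a(b)}-\by_a=\frac{t_{ab}}{\kappa_{ab}}(\bx_{(b)}-\kappa_{ab}\bx)
\in\spn(\bx_{(a)},\bx_{(ab)}).
\]
The total change of $\by_a$ therefore lies in
$\spn(\bx_{(a)},\bx_{(ai)},\bx_{(aj)},\bx_{(aij)})$. It is also a multiple of
$\bx$, because $\by_j$ is preserved. By Lemma~\ref{lem:cube} it vanishes.

Thus $T$ preserves all coordinates attached to $b=j$, except possibly
$t_{-i,j}$. Now $I\circ T=I$ reads
$\alpha_i\,t_{ij}\,(t_{-i,j}\circ T-t_{-i,j})=0$. The linear form $t_{ij}$ is
not zero, so the other linear factor is, and $T$ is the identity.
\end{proof}
\begin{Rem}
For the two-dimensional discrete Bianchi system, a linear problem with a
quadratic first integral was found in \cite{NDS,Dol}. Proposition
\ref{prop:linear} shows that one system of weights is enough to produce such a
structure.
\end{Rem}

\section{Bendings of dual lattices}\label{sec:bendings}
Let $\FF$ be a finite-dimensional affine space with a non-degenerate scalar
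product $(\,,)$ of any signature. We write $|p|^2=(p,p)$.
\begin{Def}
A \emph{bending} of $x^*$ in $\FF$ assigns to every edge of $\ZZ^N$ an isometric
affine map $\EE^M\to\FF$, in such a way that the $2N$ maps $J_a$ at each vertex
agree on the hyperplane $x^*$. Two bendings are \emph{equivalent} if they differ
by an isometry of the target spaces.
\end{Def}
In other words, all hyperplanes of the lattice are placed in $\FF$ so that every
pair of neighbours is moved rigidly. For the face planes of a quadrilateral
surface in $\EE^3$ this means that the faces and the dihedral angles keep their
shape.

Put $p_a=dJ_a(\vn)/R$ and $p_{ab}=p_a-p_b$. The vectors $p_a$ are normal to the
common image of $x^*$, and $|p_a|^2=1/R$. If $\bar u$ is the orthogonal
projection of $u\in\EE^M$ to $x^*$, then $J_a(u)=J_a(\bar u)+\bx(u)p_a$. Hence
\begin{gather}
J_a(u)-J_b(u)=\bx(u)\,p_{ab},\label{eq:J}\\
|J_i(u)-J_{-i}(u')|^2=|u-u'|^2+\bx(u)\,\bx(u')\,|p_{i,-i}|^2 .\nonumber
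\end{gather}
So $|p_{i,-i}|^2$ measures the change of distances between the second
neighbours $x^*_{(i)}$ and $x^*_{(-i)}$.
\begin{Def}
A bending is \emph{genuine} if $|p_{i,-i}|^2\neq0$ for every $i$ at every vertex.
\end{Def}

\begin{Prop}\label{prop:bend}
A genuine bending requires $\dim\FF\geq M+2N-2$. In the case of equality $\FF$
has signature $(M+N-1,N-1)$, and
\begin{equation}\label{eq:alpha-p}
\alpha_i=4/|p_{i,-i}|^2
\end{equation}
is a bijection from the equivalence classes of genuine bendings onto the systems
of weights. Moreover, $f\mapsto f\circ J$ then identifies the affine functions on
$\FF$ with $\cW_\alpha$, and $I(f\circ J)=|\nabla f|^2$.
\end{Prop}
\begin{proof}
By \eqref{eq:J}, $f\circ J$ is an edge field with $t_{ab}=df(p_{ab})$. For
transversal $a,b$ Lemma~\ref{lem:square} therefore gives
\begin{equation}\label{eq:p}
(p_{a,-b})_{(b)}=p_{ab}/\kappa_{ab}.
\end{equation}
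For any vector $\vec\xi\in\RR^M$
\begin{equation}\label{eq:orth}
(p_{ab},dJ_b\vec\xi\,)=(p_a-p_b,p_b)\,\vn\cdot\vec\xi
=-\tfrac12|p_{ab}|^2\,\vn\cdot\vec\xi .
\end{equation}
Write the same identity at the other end of the edge $b$ and use \eqref{eq:p}.
The result is $|p_{ab}|^2(\vn_{(b)}-\kappa_{ab}\vn)=0$, and by symmetry
$|p_{ab}|^2(\vn_{(a)}-\kappa_{ba}\vn)=0$. If $|p_{ab}|^2\neq0$, then both
$\bx_{(b)}-\kappa_{ab}\bx$ and $\bx_{(a)}-\kappa_{ba}\bx$ are multiples of
$\bone$, contrary to (L1). So $p_{ab}$ is null, and by \eqref{eq:orth} it is
orthogonal to the image of $dJ_b$.

Let the bending be genuine and define $\alpha_{\pm i}$ by \eqref{eq:alpha-p}. We
have found that
\begin{equation}\label{eq:Gram}
(p_a,p_c)=\frac1R-\frac{2\delta_{a,-c}}{\alpha_a},\qquad
(p_{ab},p_{cb})=-\frac{2\delta_{a,-c}}{\alpha_a}\quad(|a|,|c|\neq|b|).
\end{equation}
The $2N-2$ vectors $p_{ab}$, $|a|\neq|b|$, thus span a space of signature
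$(N-1,N-1)$ orthogonal to the image of $dJ_b$. This proves the claims on the
dimension and the signature. Equations \eqref{eq:p} and \eqref{eq:Gram} give
\eqref{eq:w1}.

From now on let $\dim\FF=M+2N-2$, and put $h=\sum_a\alpha_ap_a$. The product
$(h,p_c)=\frac2R\sum_i\alpha_i-2$ does not depend on $c$. So $h$ is orthogonal to
all $p_{ab}$, and therefore lies in the image of every $dJ_b$. Being normal to
the image of $x^*$, it is a multiple of every $p_b$. But $p_1,p_2$ are
independent: their scalar products all equal $1/R$, and $p_{12}\neq0$ by
\eqref{eq:Gram}. Hence
\begin{equation}\label{eq:h}
\sum_a\alpha_ap_a=0 .
\end{equation}
Now $(h,p_c)=0$ is equation \eqref{eq:w2}. The field $f\circ J$ has
$s_a=df(p_a)$, so by \eqref{eq:h} it is balanced. Its coordinates
$f\circ J_b$ and $df(p_{ab})$ show that $f\mapsto f\circ J$ is an isomorphism
onto $\cW_\alpha$. Inverting the second matrix in \eqref{eq:Gram} we find that
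$|\nabla f|^2$ is given by \eqref{eq:I}.

If two bendings have the same weights, we obtain an isomorphism between the
affine functions on their targets which preserves $\bone$ and $|\nabla f|^2$. It
is induced by an isometry carrying one bending to the other.

Finally, given weights $\alpha$, let $\FF$ be the affine space of linear forms
$\varphi$ on $\cW_\alpha$ with $\varphi(\bone)=1$. Its vectors are the linear
forms on $\cW_\alpha/\RR\bone$, and we give them the scalar product dual to $I$.
Let $J_b(u)$ be the form $\by\mapsto\by_b(u)$. These maps agree on $x^*$, and by
\eqref{eq:I} they are isometric. The vector $p_{ab}$ is the form $t_{ab}$, so
\eqref{eq:I} also gives the second formula in \eqref{eq:Gram}. Therefore
$|p_{i,-i}|^2=|p_{ib}-p_{-i,b}|^2=4/\alpha_i$.
\end{proof}
\begin{Rem}
Since $p_{ab}$ is null for transversal $a,b$, every bending in a Euclidean space
is a rigid motion. An indefinite metric is thus unavoidable.
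\end{Rem}

\section{Normal dual congruences of co-dimension $N$}\label{sec:normal}
For an affine subspace $L^*\subset\EE^M$ of co-dimension $N$ let $P\subset V$ be
the $N$-dimensional space of functions vanishing on it. The form
$Q(\bw)=\langle\bw,\bw\rangle$ is positive definite on $P$.
\begin{Def}
A family $L^*$ of such subspaces, indexed by $\ZZ^N$, is a \emph{dual
congruence} if at every vertex\\
(C1) $\dim P\cap P_{(a)}=N-1$ for all $a$;\\
(C2) $P\cap P_{(a_1)}\cap\dots\cap P_{(a_N)}=0$ for pairwise transversal
$a_1,\dots,a_N$.\\
It is \emph{conjugate} to $x^*$ if moreover\\
(C3) $\bx\in P$, and $\bx_{(a)},\bx_{(b)}$ are independent modulo $P$ for
transversal $a,b$.
\end{Def}
Intersect $P$ with its neighbours in $N-1$ pairwise transversal directions. The
result is one-dimensional and represents a \emph{focal hyperplane}, which we say
has \emph{type} $i$ if $i$ is the unused index. With $N-2$ directions and unused
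indices $i,j$ we obtain a two-dimensional space, a \emph{focal pencil}. It
contains a pair of focal hyperplanes of type $i$ and a pair of type $j$. By (C2)
the pairs are disjoint, although the members of one pair may coincide.
\begin{Def}
A dual congruence is \emph{normal} if in every focal pencil the two pairs have
the same bisectors, that is, one reflection of the pencil exchanges the members
of both pairs.
\end{Def}
\begin{Rem}
For $N=2$ the only focal pencil is $P$, and this is the definition of
\cite{DNS,Dol}. There (C2) and the independence in (C3) follow from the
non-degeneracy assumption $P_{(a)}\cap P_{(b)}=0$ of \cite{Dol}, once $x^*$ is
required, as usual, to differ from the focal hyperplanes.
\end{Rem}

Let $L^*$ be conjugate to $x^*$. Condition (C3) at the neighbouring vertex gives
$\bx\notin P_{(a)}$. So there is a unique linear form $\ell_a$ on $P$ with kernel
$P\cap P_{(a)}$ and $\ell_a(\bx)=1$.
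\begin{Lem}\label{lem:Lambda}
The edge fields with $\by_a\in P\cap P_{(a)}$ on all edges form a space
$\Lambda(L^*)$ of dimension $N-1$. At any vertex they are the collections
$\by_a=\bw-\ell_a(\bw)\bx$, $\bw\in P$. For transversal $a,b$
\begin{equation}\label{eq:ell}
\ell_{a(b)}=\ell_a/\kappa_{ab}\quad\text{on }P\cap P_{(b)}.
\end{equation}
\end{Lem}
\begin{proof}
Such fields are the sections of $P/\RR\bx$ parallel with respect to the
isomorphisms $P/\RR\bx\cong P\cap P_{(a)}\cong P_{(a)}/\RR\bx_{(a)}$. Transport
around a square changes a representative $\bw\in P$ by an element of
$P\cap\spn(\bx,\bx_{(a)},\bx_{(b)})$, which is $\RR\bx$ by (C3). Thus every
initial value extends. For $\bw\in P\cap P_{(b)}$ we have $\by_b=\bw$,
$t_{ab}=-\ell_a(\bw)$ and $(t_{a,-b})_{(b)}=-\ell_{a(b)}(\bw)$, so
\eqref{eq:ell} is \eqref{eq:t}.
\end{proof}
\begin{Rem}
By \eqref{eq:ell} a focal hyperplane is shared by all vertices of an
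$(N-1)$-cell of $\ZZ^N$, so it belongs to an edge of the dual cell complex.
Normality says that the reflections in the four focal hyperplanes around a dual
square compose to the identity. As in \cite{DNS}, the successive mirror images
of a generic point then form an $N$-dimensional circular lattice \cite{CDS}. The
vertices of each of its elementary $N$-cubes are equidistant from any point of
the corresponding $L^*$. This is why we work in co-dimension $N$.
\end{Rem}

\begin{Prop}\label{prop:normal}
A dual congruence conjugate to $x^*$ is normal if and only if at every vertex
\begin{equation}\label{eq:Q}
Q=\sum_i\alpha_i\,\ell_i\,\ell_{-i}\quad\text{on }P
\end{equation}
for some numbers $\alpha_i$. These are unique and form a system of weights. For
a given system of weights, \eqref{eq:Q} holds everywhere if and only if
$\Lambda(L^*)\subset\cW_\alpha$ and $I$ vanishes on $\Lambda(L^*)$.
\end{Prop}
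\begin{proof}
Put $q_i=\ell_i\ell_{-i}$. On a focal pencil with unused indices $i,j$ all other
$q_k$ vanish. Take orthonormal coordinates $\xi,\eta$ in the pencil, and let
$\phi_{\pm i}$ be the polar angles of the kernels of $\ell_{\pm i}$. The
trace-free part of $q_i$ is a non-zero multiple of
\[
(\xi^2-\eta^2)\cos\sigma_i+2\xi\eta\sin\sigma_i,\qquad
\sigma_i=\phi_i+\phi_{-i}.
\]
The forms $q_i,q_j$ are independent by (C2). So $Q$ lies in their span exactly
when their trace-free parts are proportional, that is, when
$\sigma_i\equiv\sigma_j\pmod\pi$. This is the condition of common bisectors. In
particular \eqref{eq:Q} implies normality.

Conversely, let $L^*$ be normal. On a focal hyperplane of type $i$ we have
$q_i\neq0$, and $q_k=0$ for $k\neq i$. If $Q=\mu q_i+\nu q_j$ on a focal pencil,
then $Q/q_i=\mu$ on both its hyperplanes of type $i$. Any two focal hyperplanes
of type $i$ in $P$ are joined by a chain of focal pencils, since we may reverse
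the defining directions one at a time. Hence $Q/q_i$ has one value
$\alpha_i\neq0$ on all of them. The form $Q-\sum_i\alpha_iq_i$ vanishes on all
focal pencils. Among these are the coordinate planes of the coordinate system
$\ell_1,\dots,\ell_N$, so the form is zero. This proves \eqref{eq:Q} and the
uniqueness of $\alpha$.

Evaluating \eqref{eq:Q} on $\bx$ gives \eqref{eq:w2}. For $|b|\neq i$ take a
focal hyperplane of type $i$ in $P\cap P_{(b)}$. By \eqref{eq:ell} it is focal of
type $i$ at the neighbouring vertex too. On it
$\alpha_iq_i=Q=\alpha_{i(b)}q_{i(b)}$, and \eqref{eq:ell} gives \eqref{eq:w1}.

Finally, for $\bw\in P$ orthogonal to $\bx$ the field of Lemma~\ref{lem:Lambda}
has $s_a=-\ell_a(\bw)$. Equation \eqref{eq:Q} evaluated on $\bw+s\bx$ reads
\[
\langle\bw,\bw\rangle+s^2R=\sum_i\alpha_i(s-s_i)(s-s_{-i}).
\]
Its three coefficients are \eqref{eq:w2}, the balance condition, and $I=0$.
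\end{proof}

We call $\alpha$ the \emph{weights of the congruence}. Let $\cG_\alpha$ be the
set of $(N-1)$-dimensional subspaces $\Lambda\subset\cW_\alpha$ on which $I$
vanishes and which do not contain $\bone$. Each of them defines a family
\begin{equation}\label{eq:section}
L^*=\{u\in x^*:\ \by_a(u)=0\text{ for all }\by\in\Lambda\},
\end{equation}
where the choice of $a$ is irrelevant.

\begin{Prop}\label{prop:exist}
For every system of weights, $\cG_\alpha$ is a connected real-analytic manifold
of dimension $\frac12(N-1)(2M+N)$. For almost every $\Lambda\in\cG_\alpha$ the
family \eqref{eq:section} is a dual congruence conjugate to $x^*$. Whenever it
is one, it is normal with weights $\alpha$, and $\Lambda(L^*)=\Lambda$.
\end{Prop}
\begin{proof}
Split $\cW_\alpha=\cW_+\oplus\cW_-\oplus\RR\bone$ orthogonally, with $I$ positive
on $\cW_+$ and negative on $\cW_-$. Every $\Lambda\in\cG_\alpha$ projects
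isomorphically onto $\cW_-$. It is therefore the graph of an isometric embedding
$(\cW_-,-I)\to(\cW_+,I)$ together with a linear map $\cW_-\to\RR\bone$. So
$\cG_\alpha$ is the product of $\RR^{N-1}$ and the Stiefel manifold of
orthonormal $(N-1)$-frames in $\RR^{M+N-1}$. This proves the first claim, and
provides a basis $\by^1,\dots,\by^{N-1}$ of $\Lambda$ which depends analytically
on $\Lambda$.

Write $\by^r_a=\bw^r+s^r_a\bx$ as in \eqref{eq:ws}, and consider the
conditions:\\
(1) $\bone,\bx,\bw^1,\dots,\bw^{N-1}$ are independent;\\
(2) $\bx_{(a)},\bx_{(b)},\bx,\bw^1,\dots,\bw^{N-1}$ are independent for
transversal $a,b$;\\
(3) the $N$ rows $(1,s^1_{a_k},\dots,s^{N-1}_{a_k})$ are independent for every
choice of $a_k=\pm k$.\\
Suppose they hold at all vertices. By (1), $L^*$ has co-dimension $N$ and
$P=\spn(\bx,\bw^1,\dots,\bw^{N-1})$. The $N-1$ independent vectors $\by^r_a$ lie
in $P\cap P_{(a)}$, so (2) gives (C1) and (C3). Since $\ell_a(\bw^r)=-s^r_a$,
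condition (3) is (C2).

There are countably many conditions, and each fails on the zero set of an
analytic function on the connected manifold $\cG_\alpha$. It is thus enough to
satisfy them at one vertex $m$ and for one choice of the directions. Since
$\dim V\geq N+2$, there are $\bw^r$ orthogonal to $\bx$ which satisfy (1) and
(2). Let $P$ be their span with $\bx$. Choose a basis
$\ell_{a_1},\dots,\ell_{a_N}$ of linear forms on $P$ with $\ell_{a_k}(\bx)=1$,
and write $Q=\sum_{k,l}G_{kl}\ell_{a_k}\ell_{a_l}$ with $G$ symmetric. The numbers
$d_k=\alpha_k-\sum_lG_{kl}$ have sum $R-Q(\bx)=0$. Define
\[
\ell_{-a_k}=\frac1{\alpha_k}\sum_l\Bigl(G_{kl}+\frac{d_k-d_l}{N}\Bigr)\ell_{a_l}.
\]
Then $\ell_{-a_k}(\bx)=1$. Also \eqref{eq:Q} holds, because the matrix added to
$G$ is skew. By the last step in the proof of Proposition~\ref{prop:normal}, the
collections $\by_a^r=\bw^r-\ell_a(\bw^r)\bx$ are balanced and $I$ vanishes on
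their span. By Proposition~\ref{prop:linear} they extend to a basis of some
$\Lambda\in\cG_\alpha$, which satisfies the chosen conditions.

Whenever \eqref{eq:section} is a conjugate dual congruence, the fields of
$\Lambda$ take values in $P\cap P_{(a)}$. So $\Lambda=\Lambda(L^*)$ by dimension,
and Proposition~\ref{prop:normal} applies.
\end{proof}

\section{The multidimensional dual Bianchi lattice}\label{sec:Bianchi}
From now on all bendings are taken in a space $\FF$ of dimension $M+2N-2$. A
\emph{null subspace} is an affine subspace $\Sigma\subset\FF$ of co-dimension
$N-1$ all of whose normal vectors are null. For $N=2$ it is a light-like
hyperplane of Minkowski space. The \emph{section} of a bending by $\Sigma$ is the
family $L^*=\{u\in x^*: J_a(u)\in\Sigma\}$. We can now state the main result.

\begin{Th}\label{th:main}
For a dual quadrilateral lattice $x^*$ on $\ZZ^N$ in $\EE^M$, $M>N\geq2$, the
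following are equivalent:\\
(a) $x^*$ has a conjugate normal dual congruence;\\
(b) $x^*$ has a genuine bending in dimension $M+2N-2$;\\
(c) equation \eqref{eq:criterion} holds with nowhere vanishing $U_i(m_i)$.

In this case the genuine bendings, up to equivalence, are parametrized by an
affine space of dimension $d\leq N-1$ with at most countably many hyperplanes
removed. Every conjugate normal dual congruence is the section of exactly one of
them by exactly one null subspace, and for each of them almost every null
subspace gives such a congruence. The congruences therefore depend on
\[
d+\tfrac12(N-1)(2M+N)
\]
parameters.
\end{Th}
\begin{proof}
Condition (c) says that a system of weights exists. It is equivalent to (b) by
Proposition~\ref{prop:bend}, follows from (a) by Proposition~\ref{prop:normal},
and implies (a) by Proposition~\ref{prop:exist}. The bendings are parametrized
by Propositions~\ref{prop:affine} and~\ref{prop:bend}.

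Take the bending with weights $\alpha$, and assign to $\Sigma$ the space of
affine functions vanishing on it. By Proposition~\ref{prop:bend} this identifies
the null subspaces with $\cG_\alpha$, and the sections with the families
\eqref{eq:section}. A normal congruence $L^*$ with weights $\alpha$ is the family
\eqref{eq:section} of $\Lambda(L^*)\in\cG_\alpha$, by Lemma~\ref{lem:Lambda} and
Proposition~\ref{prop:normal}. The uniqueness and the remaining claims are
Proposition~\ref{prop:exist}.
\end{proof}

\begin{Ex}
Let $\bx$ be the linear function with gradient $\vn=\vec v_0+\sum_im_i\vec v_i$,
where $\vec v_0,\dots,\vec v_N$ are independent. Then $\kappa_{ab}=1$, and
\eqref{eq:criterion} asks that $\vn\cdot\vn$ be a sum of functions of one
variable. If $\vec v_1,\dots,\vec v_N$ are pairwise orthogonal then $d=N-1$, and
otherwise there are no weights. So the bound on $d$ is sharp for all $M>N$.
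\end{Ex}

For $N=2$ write the Laplace equation of the lattice as
\[
\bx_{(12)}=A_{(1)}\bx_{(1)}+B_{(2)}\bx_{(2)}+C\bx .
\]
By \cite[Theorem~1 and its proof]{Dol}, see also \cite{Dol-Koe}, $x^*$ is a dual
Koenigs lattice if and only if
\begin{equation}\label{eq:ABC}
AC_{(2)}B_{(12)}=BC_{(1)}A_{(12)},
\end{equation}
and this holds if and only if the equation can be gauged to the form
\eqref{eq:Koenigs}.

\begin{Th}\label{th:two}
A two-dimensional dual quadrilateral lattice in $\EE^M$ belongs to exactly one of
the following classes, and each class is non-empty for every $M\geq3$.\\
(I) It has no conjugate normal dual congruence and no genuine bending in
Minkowski space of dimension $M+2$.\\
(II) It has exactly one genuine bending there and an $(M+1)$-parameter family of
conjugate normal dual congruences. It is not a Koenigs lattice.\\
(III) It has a one-parameter family of genuine bendings and an $(M+2)$-parameter
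family of conjugate normal dual congruences.\\
Class (III) consists precisely of the dual Koenigs lattices which satisfy
\eqref{eq:constraint}.
\end{Th}
\begin{proof}
Put $\gamma_{ij}=\kappa_{ij}\kappa_{-i,j}$. From the Laplace equation
$\kappa_{12}=-C/B_{(2)}$ and $\kappa_{-1,2}=A$, and similarly in the other
direction. Hence
\[
\gamma_{12}=-CA/B_{(2)},\qquad\gamma_{21}=-CB/A_{(1)}.
\]
A solution $(\beta,-\beta)$ of the homogeneous system obeys
$\beta_{(2)}=\gamma_{12}\beta$ and $\beta_{(1)}=\gamma_{21}\beta$. A non-zero one
exists if and only if
\begin{equation}\label{eq:gamma}
\gamma_{21}\gamma_{12(1)}=\gamma_{12}\gamma_{21(2)},
\end{equation}
and this is \eqref{eq:ABC}. Thus a lattice with weights has $d=1$ if it is a
Koenigs lattice, and $d=0$ otherwise. Theorem~\ref{th:main} now gives the three
classes.

In the gauge \eqref{eq:Koenigs} we have $\gamma_{ij}=F/F_{(j)}$, so
\eqref{eq:w1}--\eqref{eq:w2} become $F\alpha_i=U_i(m_i)$ and $FR=U_1+U_2$. This is
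solvable exactly under the condition \eqref{eq:constraint}. Then $U_1+\lambda$
and $U_2-\lambda$ vanish nowhere for all but countably many $\lambda$, so weights
exist.

The Example contains lattices of classes (I) and (III). To construct one of
class (II), take a lattice $x^*$ of class (III) and a conjugate normal dual
congruence with $\ell_1\neq\ell_{-1}$ at the origin. Almost every
$\Lambda\in\cG_\alpha$ will do, because the non-zero linear form $t_{1,-1}$ does
not vanish identically on the cone $I=0$. The two summands
$Q_i=\alpha_i\ell_i\ell_{-i}$ of $Q$ depend on the congruence alone. Any other
conjugate lattice $\tilde x^*$ therefore has the weights $Q_i(\tilde\bx)$. By
\eqref{eq:w1} and \eqref{eq:gamma} it is a Koenigs lattice only if
\begin{equation}\label{eq:rho}
\rho\,\rho_{(12)}=\rho_{(1)}\rho_{(2)},\qquad
\rho=Q_1(\tilde\bx)/Q_2(\tilde\bx).
\end{equation}

The focal hyperplanes on the edges of a square have independent coordinates
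$\bff_r$, $r\in\ZZ/4\ZZ$, by (C2) and (C3). Four elements
$\bff_{r-1}+\tau_r\bff_r$ of the pencils at its corners are dependent if and only
if $\tau_0\tau_1\tau_2\tau_3=1$. So we may prescribe $\tilde x^*\supset L^*$ on the
two coordinate axes and continue it square by square. The result is a conjugate
dual quadrilateral lattice provided that no focal hyperplane is met. At each
vertex $\tilde x^*$ depends rationally on finitely many initial data, and for the
data of $x^*$ it is not focal. The proviso thus holds outside the zero sets of
countably many non-zero polynomials.

On the square at the origin three corners are free, and \eqref{eq:rho} has the
form $\prod_r\psi_r(\tau_r)=1$ with rational functions $\psi_r$. Suppose this held
identically on $\prod_r\tau_r=1$. Logarithmic differentiation would show that each
$\tau\psi_r'(\tau)/\psi_r(\tau)$ is constant, so each $\psi_r$ would be a monomial.
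But $Q_1/Q_2$ has two distinct zeros in the pencil at the origin. Hence
\eqref{eq:rho} is one more non-trivial polynomial condition. Choose initial data
algebraically independent over the countable field generated by the coefficients
of all these polynomials. The resulting lattice is of class (II).
\end{proof}

Restricted to Koenigs lattices, Theorem~\ref{th:two} is the main theorem of
\cite{Dol}. It also shows that the Koenigs property need not be assumed.
\begin{Cor}
Suppose that a two-dimensional dual quadrilateral lattice has two inequivalent
genuine bendings, or two conjugate normal dual congruences whose weights differ
at a single vertex. Then it is a dual Koenigs lattice, and a dual Bianchi lattice
in the sense of \cite{Dol}.
\end{Cor}
\begin{Rem}
Class (II) can be recognized without solving any difference equation. Equations
\eqref{eq:w1}--\eqref{eq:w2} on one square give
\[
(\gamma_{21}\gamma_{12(1)}-\gamma_{12}\gamma_{21(2)})\,\alpha_1=
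R_{(12)}-\gamma_{12(1)}R_{(1)}-\gamma_{21(2)}R_{(2)}+\gamma_{21}\gamma_{12(1)}R .
\]
Where \eqref{eq:gamma} fails, this determines the only candidate for the weights.
\end{Rem}

The Corollary suggests how to define Bianchi lattices for every $N$.
\begin{Def}
A \emph{dual Bianchi lattice} on $\ZZ^N$ is a dual quadrilateral lattice which has
two conjugate normal dual congruences with different weights.
\end{Def}
By Theorem~\ref{th:main} this means $d\geq1$. Equivalently, the lattice solves the
\emph{multidimensional discrete Bianchi system}
\begin{equation}\label{eq:system}
\sum_iU_i(m_i)H_iH_{-i}=\vn\cdot\vn,\qquad\sum_iV_i(m_i)H_iH_{-i}=0,
\end{equation}
with nowhere vanishing $U_i$ and with $V_i$ not all identically zero. Put
$\alpha_i=U_iH_iH_{-i}$ and $\beta_i=V_iH_iH_{-i}$. Proposition~\ref{prop:linear},
applied to the weights $\alpha+\lambda\beta$, is a linear problem for
\eqref{eq:system} with spectral parameter $\lambda$. The next result shows that the
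corresponding bendings form a motion which starts from the lattice itself.

\begin{Prop}\label{prop:flex}
Suppose that the $\beta_i$ vanish nowhere, which is automatic for $N=2$. Fix an
isometric inclusion $\EE^M\subset\FF$. The bendings with weights
$\alpha+\tau^{-2}\beta$ can be placed in $\FF$ so that the map on each edge is a
rational function of $\tau$, regular at $\tau=0$ and equal there to the inclusion.
\end{Prop}
\begin{proof}
Put $z_{ab}=p_{ab}/\tau$ and $\beta_{-i}=\beta_i$. Fix a vertex and a direction
$b$. Choose a basis $k_a$, $|a|\neq|b|$, of the normal space of $\EE^M$ with
$(k_a,k_c)=\delta_{a,-c}$. By \eqref{eq:Gram} an isometry of $\FF$ brings the
bending to the position in which, at this vertex, $J_b$ is the inclusion and
\[
z_{ib}=k_i,\qquad z_{-i,b}=-2k_{-i}/(\beta_i+\tau^2\alpha_i),\qquad i\neq|b|.
\]
Equations \eqref{eq:h}, \eqref{eq:J} and \eqref{eq:p} become
\begin{gather*}
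2\tau\,dJ_b(\vn)+\sum_a(\beta_a+\tau^2\alpha_a)z_{ab}=0,\\
J_a=J_b+\tau\bx\,z_{ab},\qquad(z_{a,-b})_{(b)}=z_{ab}/\kappa_{ab}.
\end{gather*}
The first determines $z_{-b,b}$, and hence all $z_{ac}=z_{ab}-z_{cb}$. The second
gives all $J_a$, and the third carries the data to the neighbouring vertices. The
only denominators depending on $\tau$ are $\beta_i+\tau^2\alpha_i$, and at $\tau=0$
all the maps coincide.
\end{proof}
In particular, every finite piece of a two-dimensional dual Bianchi lattice flexes
analytically in Minkowski space, with rigid facets and constant dihedral angles.

We end with a Darboux-type transformation of the system \eqref{eq:system}.
\begin{Prop}\label{prop:Darboux}
Let $x^*$ solve \eqref{eq:system}. For $\by\in\cW_\alpha$ with $I(\by)=0$, written
as in \eqref{eq:ws}, put
\[
\bx'=\bw+s\bx,\qquad s=\frac1D\sum_i\beta_is_is_{-i},\qquad
D=\sum_i\beta_i(s_i+s_{-i}).
\]
For almost every such $\by$, $\bx'$ represents a dual quadrilateral lattice with
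Lam\'e coefficients $H'_a=(s-s_a)H_a$. It solves \eqref{eq:system} with the same
functions $U_i$ and $V_i$.
\end{Prop}
\begin{proof}
Let $r_a=s-s_a$, so that $\bx'=\by_a+r_a\bx$. Since $\sum_i\beta_i=0$,
\[
g_b:=\sum_{i\neq|b|}\beta_i\,t_{ib}\,t_{-i,b}
=\sum_i\beta_i(s_i-s_b)(s_{-i}-s_b)=Dr_b .
\]
By \eqref{eq:t} and by \eqref{eq:w1} for $\beta$ we have $(g_{-b})_{(b)}=g_b$, so $g$
is a function on edges.

At each vertex at least two $\beta_i$ are non-zero, by
Proposition~\ref{prop:affine}, and $\beta$ is not proportional to $\alpha$. So $D$
is a non-zero linear form on $\cW_\alpha$, and the quadratic form $g_b$ is not a
multiple of $I$. Since $I$ is indefinite of rank at least three, a polynomial not
divisible by $I$ is non-zero almost everywhere on the cone $I=0$. We may
therefore assume, at all vertices, that $D$, $g_b$ and $t_{ab}$ (for transversal
$a,b$) are non-zero, and that $\bw$ lies neither in $\spn(\bx,\bone)$ nor in the
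span of the vectors listed in (L1) or in (L2). Then $\bx'$ is not constant. Since
$\bx'_{(a)}\equiv(r_{-a})_{(a)}\bx_{(a)}$ modulo $\spn(\bx,\bw)$, the lattice $\bx'$
inherits the independence required in (L1) and (L2).

Put $\by'_a=\by_a/g_a=\bx'/g_a-\bx/D$. Then
\[
\by'_a-\by'_b=t'_{ab}\,\bx',\qquad t'_{ab}=\frac{t_{ab}}{r_a\,g_b}.
\]
Summing these differences around a square gives a linear relation between the four
vectors $\bx'$, with non-zero coefficients. Thus $\bx'$ is a dual quadrilateral
lattice and $\by'$ is an edge field of it. Formula \eqref{eq:t}, applied to both
lattices, gives $\kappa'_{ab}=\kappa_{ab}\,r_{a(b)}/r_a$. So we may take
$H'_a=r_aH_a$. Finally $\sum_i\alpha_ir_ir_{-i}=\langle\bx',\bx'\rangle$ by
\eqref{eq:Is}, and $\sum_i\beta_ir_ir_{-i}=0$ by the choice of $s$.
\end{proof}
\begin{Rem}
Replacing $U_i$ by $U_i+\lambda V_i$ introduces the spectral parameter into the
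transformation. For $N=2$ the hyperplanes $x^*$ and $x^{*\prime}$ are the two zeros
of $\ell_1\ell_{-1}-\ell_2\ell_{-2}$ in the pencil of a normal congruence. They are
therefore mirror images in the common bisectors, and we recover the transformation
of \cite{DNS,Dol}.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{Bianchi} L. Bianchi, \emph{Sulle variet\`a a tre dimensioni deformabili
entro lo spazio euclideo a quattro dimensioni}, Mem. Soc. Ital. Sci. \textbf{13}
(1905), 261.

\bibitem{Cartan} \'E. Cartan, \emph{La d\'eformation des hypersurfaces dans
l'espace euclidien r\'eel \`a $n$ dimensions}, Bull. Soc. Math. France
\textbf{44} (1916), 65--99.

\bibitem{CDS} J. Cie\'sli\'nski, A. Doliwa and P. M. Santini, \emph{The
integrable discrete analogues of orthogonal coordinate systems are
multidimensional circular lattices}, Phys. Lett. A \textbf{235} (1997), 480--488.

\bibitem{Darboux} G. Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des
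surfaces}, vol.~IV, Gauthier-Villars, Paris, 1896.

\bibitem{DFT} M. Dajczer, L. Florit and R. Tojeiro, \emph{On deformable
hypersurfaces in space forms}, Ann. Mat. Pura Appl. \textbf{174} (1998),
361--390.

\bibitem{Dol-Koe} A. Doliwa, \emph{Geometric discretization of the Koenigs nets},
J. Math. Phys. \textbf{44} (2003), 2234--2249.

\bibitem{Dol} A. Doliwa, \emph{The normal dual congruences and the dual Bianchi
lattice}, arXiv:nlin/0312032.

\bibitem{DNS-I} A. Doliwa, M. Nieszporski and P. M. Santini, \emph{Asymptotic
lattices and their integrable reductions I: the Bianchi and the Fubini--Ragazzi
lattices}, arXiv:nlin/0104070.

\bibitem{DNS} A. Doliwa, M. Nieszporski and P. M. Santini, \emph{Geometric
discretization of the Bianchi system}, arXiv:nlin/0312005.

\bibitem{DS} A. Doliwa and P. M. Santini, \emph{The symmetric, D-invariant and
Egorov reductions of the quadrilateral lattice}, arXiv:solv-int/9907012.

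\bibitem{TQL} A. Doliwa, P. M. Santini and M. Ma\~nas, \emph{Transformations of
quadrilateral lattices}, J. Math. Phys. \textbf{41} (2000), 944--990.

\bibitem{Eisenhart} L. P. Eisenhart, \emph{Transformations of surfaces},
Princeton University Press, 1923.

\bibitem{Guajardo} D. Guajardo, \emph{Genuine deformations of Euclidean
hypersurfaces in higher codimensions I}, arXiv:2206.01241.

\bibitem{Izmestiev} I. Izmestiev, \emph{Classification of flexible Kokotsakis
polyhedra with quadrangular base}, Int. Math. Res. Not. (2017), 715--808.

\bibitem{NDS} M. Nieszporski, A. Doliwa and P. M. Santini, \emph{The integrable
discretization of the Bianchi--Ernst system}, arXiv:nlin/0104065.

\bibitem{Sbrana} U. Sbrana, \emph{Sulle variet\`a ad $n-1$ dimensioni deformabili
nello spazio euclideo ad $n$ dimensioni}, Rend. Circ. Mat. Palermo \textbf{27}
(1909), 1--45.

\bibitem{Schief} W. K. Schief, \emph{Isothermic surfaces in spaces of arbitrary
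dimension: integrability, discretization, and B\"acklund transformations. A
discrete Calapso equation}, Stud. Appl. Math. \textbf{106} (2001), 85--137.

\bibitem{SBH} W. K. Schief, A. I. Bobenko and T. Hoffmann, \emph{On the
integrability of infinitesimal and finite deformations of polyhedral surfaces},
in: Discrete Differential Geometry, Oberwolfach Seminars 38, Birkh\"auser, 2008,
67--93.
\end{thebibliography}
\end{document}
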